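\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{cite}

\newcommand{\iid}{i.i.d.\ }
\newcommand{\Fth}{F_{\mathrm{th}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\title{Exact results for the pinned phase of the\\ Fukuyama--Lee--Rice model}
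\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Kaspar and Mungan found the threshold configuration of a truncated,
  one-dimensional charge density wave model.  We remove the truncation
  and the restriction on the dimension: for the piecewise parabolic
  potential, the threshold state on any finite graph is described by a
  random spanning tree, and the threshold force has an explicit Laplace
  transform.  In one dimension we go on to determine the whole approach
  to threshold, for an arbitrary periodic pinning potential of arbitrary
  strength.  The rescaled displacement converges to the gap between an
  integrated Brownian path with parabolic drift and its convex minorant.
  The finite-size scaling function is explicit, and the polarization of
  the infinite chain is asymptotic to $\sigma^4/(12(F_c-F)^3)$, where
  $\sigma>0$ measures the fluctuations of the threshold force.  This
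  proves the exponents $\nu=2$ and $\gamma=4$ predicted by Narayan and
  Middleton.  In two dimensions we obtain their exponents $\nu=1$ and
  $\gamma=2$ for the parabolic potential, up to logarithms of the system
  size.
\end{abstract}

\section{Introduction}\label{sec:intro}

An elastic lattice resting in a periodic potential with random phases is
the standard classical model of a charge density wave (CDW)
\cite{FuLee,LeeRice}.  A small uniform force $F$ deforms the lattice but
leaves it \emph{pinned}.  Beyond a \emph{threshold force} $\Fth$ it
slides.

Fisher \cite{Fisher85} proposed that this transition is a critical
phenomenon.  On the pinned side the proposal has a precise form.  As
$X=\Fth-F$ decreases to zero, the mean displacement $P$, called the
\emph{polarization}, and the length $\xi$ over which displacements are
correlated should diverge in dimension $d<4$ as
\begin{equation}\label{eqn:NM}
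  P\sim X^{1-\gamma},\qquad \xi\sim X^{-\nu},\qquad
  \gamma=4/d,\qquad \nu=2/d,
\end{equation}
whatever the shape of the potential.  This picture rests on
\begin{itemize}
\item the renormalization group calculation of Narayan and Middleton
  \cite{NM94}, to whom \eqref{eqn:NM} is due, and the simplified
  solvable models discussed there;
\item the simulations of Middleton and Fisher \cite{MF93}, which gave
  $\nu\approx2$, $\gamma=3.0\pm0.5$ for $d=1$ and $\nu\approx1$,
  $\gamma=1.8\pm0.15$ for $d=2$; and
\item numerical and field-theoretic studies of the sample-to-sample
  fluctuations of $\Fth$ \cite{BR04,FLW06}.
\end{itemize}

The closest rigorous work is that of Kaspar and Mungan
\cite{KMShort,KM}.  They take a piecewise parabolic potential on a ring
of $L$ sites and truncate the resulting interaction to nearest
neighbors.  Their main theorem \cite[Theorem 4.1]{KM} is a formula for
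the threshold configuration of this \emph{toy model}, from which they
deduce a Brownian limit for its strains and $P\sim L^{3/2}$ at
threshold.  For the approach to threshold from a flat state, and for the
critical behavior of the untruncated model, they report only
simulations.  They leave higher dimensions open.  We know of no proof of
\eqref{eqn:NM} for any of these models.

Here we extend their theorem to the untruncated model on any finite
graph (Theorem \ref{thm:threshold}).  For $d=1$ we prove \eqref{eqn:NM}
for every periodic potential, the sinusoidal one included, with exact
amplitude and scaling function (Theorems \ref{thm:ring} and
\ref{thm:line}, Proposition \ref{prop:Phi}).  We also prove that the
truncation changes the exponents of the threshold-to-threshold evolution
(Theorem \ref{thm:tt}), as the simulations in \cite{KMShort} suggested.
For $d=2$ we prove \eqref{eqn:NM} up to logarithms for the toy and
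untruncated models (Theorem \ref{thm:2d}).

Section \ref{sec:prelim} sets up the models and expresses their
evolution through barriers.  Section \ref{sec:threshold} describes the
threshold state on a graph.  Section \ref{sec:capacity} introduces the
capacity of a segment, which replaces explicit formulas when the
potential is general.  The results on critical behavior are in Section
\ref{sec:stats}.  All proofs are collected in Section \ref{sec:proofs},
and Section \ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Let $V$ be the line $\Z$ or a torus $(\Z/L\Z)^d$ with $L\geq3$, and let
$\Delta$ be its nearest-neighbor Laplacian.  A configuration $y\in\R^V$
is \emph{static} at force $F$ if
\begin{equation}\label{eqn:static}
  \Delta y_i+F=f_i(y_i),\qquad f_i(y)=\varphi_i(y-\alpha_i),
\end{equation}
for all $i$.  We assume the following throughout.
\begin{itemize}
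\item The phases $\alpha_i$ are \iid uniform modulo $1$.
\item The shapes $\varphi_i:\R\to[-\infty,\infty)$ are \iid and
  independent of the phases.  They are $1$-periodic, upper
  semicontinuous, and nonconstant with positive probability.
\item The strengths $\beta_i=\max\varphi_i$ are nonnegative and
  $\bbE\beta_i^2<\infty$.
\end{itemize}
Nonnegativity is automatic if $\varphi_i$ is the derivative of a
periodic potential.  The original Fukuyama--Lee--Rice model has
$\varphi_i(y)=\beta_i\sin2\pi y$.  The two models of \cite{KM} have
nonrandom shapes.  The \emph{full model} has $\varphi(y)=\lambda y$ on
$(-\frac12,\frac12]$, where $\lambda>0$.  The \emph{toy model} has
$\varphi=0$ on $\Z$ and $\varphi=-\infty$ elsewhere.

\begin{definition}
  A \emph{barrier} at force $F$ is a configuration satisfying
  \begin{equation}\label{eqn:barrier}
    \Delta y_i+F\leq f_i(y_i)
  \end{equation}
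  for all $i$.  If \eqref{eqn:barrier} is required only for $i\in I$, we
  speak of a barrier \emph{on $I$}.
\end{definition}

A barrier remains one if we lower $F$ or add an integer to $y$.  On $\Z$
we may also add an affine function with integer coefficients.

\begin{lemma}\label{lem:basic}
  Barriers have the following properties.
  \begin{itemize}
  \item[(i)] A pointwise finite limit or infimum of barriers is a
    barrier.
  \item[(ii)] If $\Delta\psi=\epsilon$ on $I$, then $y$ is a barrier on
    $I$ at force $F$ for the phases $\alpha$ exactly when $y+\psi$ is
    one at force $F-\epsilon$ for the phases $\alpha+\psi$.
  \item[(iii)] For the full model put $K=\lambda(\lambda-\Delta)^{-1}$
    and $\cL=\lambda(K-1)=\Delta K$.  If $u\in\alpha+\Z^V$ and $\cL
    u\leq\lambda/2-F$, then $Ku+F/\lambda$ is a barrier.  Conversely,
    every barrier $y$ on a torus is within $\frac12$ of such a $u$.
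  \end{itemize}
\end{lemma}

For nonrandom $\psi$, the phases $\alpha+\psi$ have the same law as
$\alpha$.  Thus (ii) is the statistical tilt symmetry familiar in the
physics literature \cite{NF92}.

On a torus, $\Fth$ is the largest force at which a barrier exists.  The
maximum is attained, since the bounds $\Delta y_i\leq\beta_i-F$ and
$\sum\Delta y_i=0$ confine $y$ to a compact set modulo integers.  Given
an initial configuration $y^0$, let $y^F$ be the least barrier at force
$F$ with $y^F\geq y^0$.  The polarization $P(F)$ is the spatial average
of $y^F-y^0$.

This is the usual quasistatic evolution.  Suppose the $f_i$ are finite
and left-continuous, and $y^0$ is static at a force at most $F$.  Then
$y^F$ is static: where $y^F_i>y^0_i$, strict inequality in
\eqref{eqn:barrier} would let us lower $y^F_i$, and elsewhere $\Delta
y_i^F\geq\Delta y_i^0$.  So $y^F$ is the first static configuration
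ahead of $y^0$, which by the no-passing rule \cite[Section II]{MF93} is
where the driven system stops.  The avalanche algorithm of \cite{KM}
likewise finds the least stable well numbers above the initial ones, and
its polarization differs from ours by a bounded amount.

We write $\osc y=\max y-\min y$.  The letter $C$ denotes constants which
depend only on $d$ and the law of $\varphi_0$.

\section{The threshold state: explicit formulas}\label{sec:threshold}

Let $V$ now be any finite connected graph with $n\geq2$ vertices and
conductances $c_e>0$.  Parallel edges are allowed.  Write $c(i,A)$ for
the total conductance from $i$ to $A\setminus\{i\}$, and $c(i)=c(i,V)$.
Put
\begin{equation}\label{eqn:minmax}
  \cL u_i=\sum_{e=ij}c_e(u_j-u_i),\qquad
  h^*=\min_{m\in\Z^V}\max_i\cL(m+\alpha)_i .
\end{equation}
The toy model has unit conductances and $\Fth=-h^*$.  By Lemma
\ref{lem:basic}(iii), the full model is the complete graph with
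$c_{ij}=\lambda K_{ij}$, and $\Fth=\lambda/2-h^*$.

The \emph{slack} of $m$ is the vector $s=\max_i\cL u_i-\cL u$, where
$u=m+\alpha$.  For $q\in V$, let $\cP_q$ be the set of
$s\in[0,\infty)^V$ such that $s_q=0$ and
\begin{equation}\label{eqn:parking}
  \text{every nonempty $A\subset V\setminus\{q\}$ contains an $i$ with }
  s_i<c(i,V\setminus A).
\end{equation}
Let $T$ be a random spanning tree, chosen with probability
$\tau^{-1}\prod_{e\in T}c_e$, where $\tau$ is the normalizing constant.
Let $\ell_e$ be the number of edges on the path in $T$ joining the ends
of $e$.

\begin{theorem}\label{thm:threshold}
  On every such graph the following hold.
  \begin{itemize}
  \item[(i)] Almost surely there is exactly one $m^+$, up to constants,
    whose slack $s$ lies in some $\cP_q$.  It achieves the minimum in
    \eqref{eqn:minmax}.  For the full model it is the only minimizer.
  \item[(ii)] The site $q$ is uniform on $V$, and given $q$ the slack is
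    uniform on $\cP_q$.
  \item[(iii)] Let $\Pi(\theta)$ be the probability that the graph stays
    connected when each edge is deleted independently with probability
    $e^{-\theta c_e}$.  For $\theta>0$,
    \begin{equation}\label{eqn:laplace}
      \bbE e^{-\theta nh^*}=\frac{\Pi(\theta)}{\tau\,\theta^{n-1}}.
    \end{equation}
  \item[(iv)] The mean is
    $\bbE[nh^*]=\sum_ec_e\,\bbE[\ell_e/(1+\ell_e)]$, and
    \[
      \frac1{12}\sum_ec_e^2\,\bbP(e\in T)\leq\Var(nh^*)
      \leq4\sum_ic(i)^2 .
    \]
  \end{itemize}
\end{theorem}

On a ring with unit conductances, \eqref{eqn:parking} says that all
slacks are below $2$ and at most one is $1$ or more.  This is the
configuration of \cite[Theorem 4.1]{KM}, the exceptional site being
their $k^+$.  In that case \eqref{eqn:laplace} says that $Lh^*$ is a sum
of $L-1$ independent uniform variables on $(0,1)$ and an independent
Bernoulli variable of mean $1-1/L$.

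\begin{corollary}\label{cor:variance}
  For the toy and full models in every dimension,
  $C^{-1}L^{-d}\leq\Var\Fth\leq CL^{-d}$.
\end{corollary}

So the finite-size exponent of the threshold force is exactly $2/d$, the
extreme value allowed by the inequality of Chayes et al.\ \cite{CCFS}.

\begin{remark}
  Much of the combinatorics here is classical, and the link between
  CDWs and sandpiles is discussed in \cite{NM94,KM}.  Condition
  \eqref{eqn:parking} is Dhar's test for recurrence \cite{Dhar}, in the
  continuous form due to Gabrielov \cite{Gabrielov}.  Formula
  \eqref{eqn:laplace} is a continuous version of Merino's theorem
  \cite{Merino}, and our proof uses the burning bijection of Cori and Le
  Borgne \cite{CLB}.  The mean corresponds to the sandpile density
  studied by Kassel and Wilson \cite{KW}, who also computed the variance
  numerically on the square grid.  What we add is the identification
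  with the threshold state and the upper bound on the variance.
\end{remark}

\section{The capacity of a segment}\label{sec:capacity}

In this section $V=\Z$, the potential is general, and the statements
hold for every realization of the disorder.  The \emph{capacity} of a
finite interval $I$ is
\begin{equation}\label{eqn:capacity}
  H_F(I)=\sup\Bigl\{\sum_{i\in I}\Delta y_i:
  \text{$y$ is a barrier on $I$ at force $F$}\Bigr\},
\end{equation}
with $H_F(\emptyset)=0$.  It is the largest net pull from the rest of
the chain which the segment can withstand.  It depends only on the
disorder in $I$, it decreases with $F$, and $H_F(\{i\})=\beta_i-F$.

\begin{proposition}\label{prop:capacity}
  The supremum in \eqref{eqn:capacity} is attained.  For adjacent
  intervals $I$ and $J$,
  \begin{equation}\label{eqn:additive}
    -2\leq H_F(I\cup J)-H_F(I)-H_F(J)\leq0 .
  \end{equation}
  There is a barrier $w$ on $\Z$ with $\sum_{i\in I}\Delta w_i\geq
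  H_F(I)-4$ for every $I$.
\end{proposition}

These bounded errors let us trade the nonlinear problem for a linear
one.  Put $\widetilde H(I)=H_F(I)-\sum_{i\in I}\Delta y^0_i$ and
\[
  Y_k(r)=0\vee\sup_{a,a'\geq1}\frac1{a+a'}
  \sum_{i=0}^{a-1}\sum_{j=0}^{a'-1}
  \bigl(r-\widetilde H([k-i,k+j])\bigr).
\]

\begin{proposition}\label{prop:formula}
  If $Y_k(5)$ is finite for some $k$, then $y^F$ exists.  Whenever $y^F$
  exists,
  \[
    Y_k(0)\leq y^F_k-y^0_k\leq Y_k(5)+1\qquad(k\in\Z).
  \]
\end{proposition}

The two bounds differ by an amount of order $\xi$, while the
displacement will be of order $\xi^{3/2}$.  The use of a subadditive
quantity to control an obstacle problem is in the spirit of stochastic
homogenization \cite{CSW}.  The bounded error in \eqref{eqn:additive} is
special to a periodic potential in one dimension.

\section{Statistical results}\label{sec:stats}

Let $B$ be a two-sided standard Brownian motion, $b$ a standard Brownian
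bridge extended with period $1$, and $Z$ a standard normal variable
independent of $b$.  Until Theorem \ref{thm:2d} we take $d=1$.  The
potential enters the critical behavior through only two numbers.

\begin{theorem}\label{thm:clt}
  The limits
  \[
    F_c=\lim_{n\to\infty}n^{-1}\bbE H_0([1,n]),\qquad
    \sigma^2=\lim_{n\to\infty}n^{-1}\Var H_0([1,n])
  \]
  exist, and $0<\sigma<\infty$.  As $N\to\infty$,
  \[
    N^{-1/2}H_{F_c-z/\sqrt N}\bigl((Nt,Nt']\bigr)\to
    z(t'-t)+\sigma\bigl(B(t')-B(t)\bigr)
  \]
  in distribution, locally uniformly in $z$ and $t\leq t'$.
\end{theorem}

For a function $\Gamma$ with primitive $W$, let $\cV[\Gamma]$ be $W$
minus its greatest convex minorant on $\R$.  Explicitly,
\begin{equation}\label{eqn:V}
  \cV[\Gamma](t)=\sup_{a,a'>0}\frac{-1}{a+a'}\int_0^a\!\!\int_0^{a'}
  \bigl(\Gamma(t+r')-\Gamma(t-r)\bigr)\,dr'\,dr .
\end{equation}
For $x\geq0$ define the periodic profile $v_x$ and its mean by
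\[
  v_x=\cV[xt+b(t)],\qquad\Phi(x)=\bbE\int_0^1v_x(t)\,dt .
\]

\begin{theorem}\label{thm:ring}
  On the ring of $L$ sites, let $y^+$ be any barrier at $\Fth$, and
  suppose that $\bbE\osc y^0=o(L^{3/2})$.  As $L\to\infty$, jointly in
  distribution and uniformly in $t\in[0,1]$ and $x\geq0$,
  \begin{itemize}
  \item[(i)] $L^{1/2}(\Fth-F_c)\to\sigma Z$;
  \item[(ii)] $L^{-1/2}(y^+_{\lfloor Lt\rfloor+1}-y^+_{\lfloor
      Lt\rfloor})\to\sigma\bigl(b(t)-\int_0^1b\bigr)$;
  \item[(iii)] $L^{-3/2}(y^F-y^0)_{\lfloor Lt\rfloor}\to\sigma v_x(t)$,
    where $F=\Fth-\sigma x/\sqrt L$.
  \end{itemize}
  Moreover,
  \begin{itemize}
  \item[(iv)] $L^{-3/2}\,\bbE P(\Fth-\sigma x/\sqrt L)\to\sigma\Phi(x)$
    for each $x\geq0$;
  \item[(v)] if the $\varphi_i$ are integrable with integral zero over a
    period, then $F_c>0$.
  \end{itemize}
\end{theorem}

The hypothesis on $y^0$ covers the flat state.  It also covers the
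zero-force ground state, whose strains are at most $1$ because shifting
an arc by $1$ cannot lower its energy.  For the toy model, (ii) is
\cite[Corollary 5.4]{KM}.

The limit can be computed.  Recall that in the additive coalescent,
clusters of masses $a$ and $a'$ merge at rate $a+a'$.  We use two facts
from Aldous and Pitman \cite{AP}.  Started at time $-\frac12\log n$ from
$n$ clusters of mass $1/n$, the ranked masses converge in distribution,
as an $\ell^1$-valued process, to the \emph{standard additive
coalescent} $(M_j(t))_{j\geq1,\,t\in\R}$.  A size-biased pick from
$M(-\log x)$ has the law of $Z^2/(Z^2+x^2)$.

\begin{proposition}\label{prop:Phi}
  As processes in $x\geq0$,
  \[
    \int_0^1v_x(t)\,dt\;\stackrel{d}{=}\;
    \frac1{12}\int_x^\infty\sum_jM_j(-\log r)^3\,dr .
  \]
  Consequently
  \begin{equation}\label{eqn:Phi}
    \Phi(x)=\frac1{24}\int_0^\infty r^2e^{-xr-r^2/2}\,dr .
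  \end{equation}
\end{proposition}

In particular $\Phi(0)=\sqrt{2\pi}/48$, and $\Phi(x)\sim1/(12x^3)$ as
$x\to\infty$.  The case $x=0$ identifies the law of the total
polarization, for which \cite{KM} obtained tail bounds.  The convex
minorant of integrated Brownian motion is well known from Burgers
turbulence \cite{Sinai,Bertoin98}, and its relation to additive
coalescence is due to Bertoin \cite{Bertoin00}.  See Giraud
\cite{Giraud} for a particle system close to the one in our proof.

The same constant governs the infinite chain.

\begin{theorem}\label{thm:line}
  Let $V=\Z$ and $y^0=0$.  Almost surely $y^F$ exists for $F<F_c$ and
  does not exist for $F\geq F_c$.  For $F<F_c$ the polarization is
  finite and nonrandom, and as $\epsilon=F_c-F\downarrow0$,
  \begin{equation}\label{eqn:amplitude}
    P(F)\sim\frac{\sigma^4}{12\,\epsilon^3}.
  \end{equation}
  Moreover $\sigma^{-4}\epsilon^3\,y^F_{\lfloor\sigma^2t/\epsilon^2\rfloor}$
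  converges in distribution, locally uniformly in $t$, to
  $\cV[t+B(t)]$.
\end{theorem}

Thus $\gamma=4$ and $\nu=2$.  For the toy model, the description of
$Lh^*$ after Theorem \ref{thm:threshold} gives $F_c=-\frac12$ and
$\sigma^2=\frac1{12}$, so that $P\sim\epsilon^{-3}/1728$.

Another natural initial state is the \emph{negative threshold}
configuration $y^-$, where $-y^-$ is a threshold barrier for the phases
$-\alpha$.  From this state the toy model has total polarization of
order $L$ only \cite{KM}.  The simulations in \cite{KMShort} suggest
that the full model crosses over to $L^{3/2}$ in large systems.  It does
so for every pinning strength.

\begin{theorem}\label{thm:tt}
  For the full model with any $\lambda>0$ and $y^0=y^-$, parts (iii) and
  (iv) of Theorem \ref{thm:ring} hold with $\sigma$ replaced by a
  constant $\tilde\sigma>0$.
\end{theorem}

Finally we turn to two dimensions.

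\begin{theorem}\label{thm:2d}
  Take the toy model, or the full model with any $\lambda>0$, on
  $(\Z/L\Z)^2$, with $y^0=0$.  For $L\geq C$ and $0\leq X\leq1/C$,
  \[
    C^{-1}\min(L,X^{-1})\leq\bbE P(\Fth-X)\leq
    C\min(L,X^{-1})\log^3L .
  \]
\end{theorem}

Up to the logarithm, $P$ grows like $X^{-1}$ and saturates when $X^{-1}$
reaches $L$.  This is \eqref{eqn:NM} with $\gamma=2$ and $\nu=1$.

\section{Proofs}\label{sec:proofs}

We take the statements in order, with three auxiliary lemmas inserted
where they are needed.

\begin{proof}[Lemma \ref{lem:basic}]
  Limits are barriers by upper semicontinuity.  If $y$ is the infimum of
  a family, fix $i$ and take members $y'$ with $y'_i\to y_i$.  Then
  $\Delta y_i+F\leq f_i(y'_i)+2d(y'_i-y_i)$, and we pass to the limit.
  Part (ii) is immediate.

  For (iii), $y=Ku+F/\lambda$ satisfies $\Delta y+F=\cL
  u+F=\lambda(y-u)$, and $\lambda t\leq\varphi(t)$ for all
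  $t\leq\frac12$.  Conversely, given a barrier $y$, choose
  $u\in\alpha+\Z^V$ with $y-u\in(-\frac12,\frac12]^V$.  Then
  $(\lambda-\Delta)y\geq\lambda u+F$.  Since $K$ has positive entries,
  $y\geq Ku+F/\lambda$, and so $\cL u+F\leq\lambda(y-u)\leq\lambda/2$.
\end{proof}

We need three standard facts about the tree $T$ \cite[Chapter 4]{LP}.
For disjoint edge sets, $\bbP(S\cup S'\subset T)\leq\bbP(S\subset
T)\bbP(S'\subset T)$.  Identifying vertices cannot increase
$\bbP(S\subset T)$.  If $i$ is an end of $e$, then $\bbP(e\in T)\geq
c_e/c(i)$.

Independently of $T$, rank the edges uniformly at random and take \iid
uniform variables $U_e\in(0,1)$.  Let $A_e$ be the indicator that
$e\notin T$ and $e$ is the lowest edge of the cycle it closes with $T$.
Put
\[
  \chi_e=1-A_e-(1-U_e)\one_{e\in T}.
\]

\begin{lemma}\label{lem:burning}
  Fix $q$.
  \begin{itemize}
  \item[(i)] $\cP_q$ has volume $\tau$, and
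    $\theta^{n-1}\int_{\cP_q}e^{-\theta\sum s_i}\,ds=\Pi(\theta)$.
  \item[(ii)] One end of each edge can be called its head, in a way
    depending on $q$, $T$ and the ranking, so that
    $s_i=\sum_{e\text{ with head }i}c_e\chi_e$ is uniform on $\cP_q$.
  \item[(iii)] If $0\leq g_e\leq1$, then
    $\Var\sum_eg_ec_e\chi_e\leq4\sum_ic(i)^2$.
  \end{itemize}
\end{lemma}

\begin{proof}
  Fix the ranking and $s\geq0$, and declare $q$ burnt.  Repeatedly test
  the highest untested edge $e$ which joins a burnt site to an unburnt
  site $i$, and call $i$ its head.  If $s_i$ is less than the total
  conductance of the tested edges with head $i$, including $e$, accept
  $e$ and burn $i$.  Otherwise reject $e$.  Everything burns exactly when
  \eqref{eqn:parking} holds, and the accepted edges then form a spanning
  tree.

  A spanning tree $T$ determines the whole sequence of tests.  It
  arises exactly when each $s_i$ equals the conductance rejected at $i$
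  plus an element of $[0,c_e)$, where $e$ is the edge of $T$ with head
  $i$.  These boxes have volume $\prod_{e\in T}c_e$, which gives the
  volume of $\cP_q$.  If instead the $s_i$ are independent exponentials
  of rate $\theta$, each test succeeds with conditional probability
  $1-e^{-\theta c_e}$.  The procedure then explores the percolation
  cluster of $q$, and (i) follows.

  For (ii) it remains to see that $e\notin T$ escapes testing exactly
  when $A_e=1$.  Whenever one edge of the cycle closed by $e$ has
  exactly one burnt end, so does a second edge.  A tree edge with
  exactly one burnt end is still untested.  So if $e$ is lowest in the
  cycle, it is never the highest candidate.  If a tree edge is lowest,
  then at the time of its test the second edge has already been tested,
  and must be $e$.

  For (iii), the variables $(1-U_e)\one_{e\in T}$ are negatively
  correlated, so their weighted sum has variance at most $\sum c_e^2$.
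  Next,
  \begin{equation}\label{eqn:active}
    A_e=\sum_\omega\one\{\omega\subset T\}\,
    \one\{e\text{ is lowest in }\omega\cup e\},
  \end{equation}
  where $\omega$ runs over the other paths joining the ends of $e$.
  Edge-disjoint cycles have independent relative rankings.  Hence for
  $e\neq e'$ the covariance of $A_e$ and $A_{e'}$ is at most the
  probability $\vartheta_{ee'}$ that $A_e=A_{e'}=1$ and the two cycles
  share an edge.

  In that event the graph $G=T\cup\{e,e'\}$ contains two vertices joined
  by three disjoint paths.  Also $T$ is the maximal spanning tree of
  $G$, so $G$ and the ranking determine $\{e,e'\}$.  Deleting the first
  edges of two of the three paths shows that $G$ is a spanning tree plus
  two edges with a common end.  Therefore
  \[
    \sum_{e\neq e'}c_ec_{e'}\vartheta_{ee'}
    \leq\frac2\tau\sum_G\prod_{e\in G}c_e\leq\sum_ic(i)^2 .
  \]
  The variance in (iii) is thus at most $4\sum c_e^2+2\sum c(i)^2$, and
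  $\sum c_e^2\leq\frac12\sum c(i)^2$.
\end{proof}

\begin{proof}[Theorem \ref{thm:threshold}]
  We first note a comparison principle:
  \begin{equation}\label{eqn:comparison}
    s\in\cP_q,\ \ w\in\Z^V,\ \ w_q=0,\ \ \cL w\leq s\text{ off }q
    \quad\Longrightarrow\quad w\geq0 .
  \end{equation}
  Indeed, otherwise the set $A$ where $w$ is smallest omits $q$, and
  $s_i\geq\cL w_i\geq c(i,V\setminus A)$ throughout $A$.

  Since $\cL u$ sums to zero, the minimizers in \eqref{eqn:minmax} form
  a nonempty finite set modulo constants.  Almost surely
  $\cL(m+\alpha)_i\neq\cL(m'+\alpha)_j$ for all $m,m'$ and $i\neq j$.
  So all minimizers attain $h^*$ at one and the same site $q$.  Among
  those with $m_q=0$, take one with smallest $\sum m_i$.  Its slack lies
  in $\cP_q$, for if $A$ violated \eqref{eqn:parking} then $m-\one_A$
  would be another minimizer.

  Conversely, let $m$ have slack $s\in\cP_{q'}$, and let $m+w$ be any
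  minimizer with $w_{q'}=0$.  Then $\cL w\leq s$, so $w\geq0$ and
  $0\leq\cL w_{q'}\leq s_{q'}=0$.  Hence $m$ is a minimizer, $q'=q$, and
  $m$ is the least minimizer with its value at $q$.  If $q$ is adjacent
  to every other site, then $w=0$.  This proves (i).

  The class of $\cL\alpha$ is uniform on the torus $\{z:\sum
  z_i=0\}/\cL\Z^V$.  By (i), the images of the sets $\cP_q$ under
  $s\mapsto n^{-1}\sum s_i-s$ together form a fundamental domain, up to
  null sets.  The Jacobian of this map does not depend on $q$, so
  $(q,s)$ has constant density.  Since $nh^*=\sum s_i$, Lemma
  \ref{lem:burning}(i) gives (ii) and (iii).

  For (iv) we write $nh^*=\sum c_e\chi_e$.  Given $T$, the mean of
  $\chi_e$ is $\ell_e/(1+\ell_e)$.  Lemma \ref{lem:burning}(iii) gives
  the upper bound on the variance, and conditioning on $T$ and the
  ranking gives the lower bound.
\end{proof}

\begin{proof}[Corollary \ref{cor:variance}]
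  In both models $c(i)\leq C$, and nearest neighbors have $c_e\geq1/C$.
  For the full model the constants are $\lambda$ and
  $\lambda^2/(\lambda+2d)^2$.  Apply Theorem \ref{thm:threshold}(iv)
  with $\bbP(e\in T)\geq c_e/c(i)$.
\end{proof}

\begin{proof}[Proposition \ref{prop:capacity}]
  The upper bound in \eqref{eqn:additive} follows by restriction.  For
  the lower bound, let $I$ end at $k$ and $J$ begin at $k+1$, and take
  barriers $y$ on $I$ and $y'$ on $J$.  Add an integer affine function
  to $y'$ so that $y'_k-y_k$ and $y_{k+1}-y'_{k+1}$ lie in $[0,1)$.  Now
  use $y$ up to $k$ and $y'$ from $k+1$ on.  This lowers the Laplacian
  at each of $k$ and $k+1$ by an amount in $[0,1)$ and changes nothing
  else.  The result is a barrier on $I\cup J$.

  In a maximizing sequence we may normalize two consecutive values to
  lie in $[0,1)$.  The terms $\Delta y_i$ are bounded above and their
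  sum is bounded below, so a subsequence converges to a maximizer.

  Let $w$ be a maximizer for $[-n,n]$, and split this interval into
  consecutive intervals $I',I,I''$.  Then
  \[
    \sum_{i\in I}\Delta w_i\geq H_F([-n,n])-H_F(I')-H_F(I'')
    \geq H_F(I)-4 .
  \]
  Normalize $w_0,w_1\in[0,1)$ and let $n\to\infty$ along a subsequence.
\end{proof}

\begin{proof}[Proposition \ref{prop:formula}]
  Take $k=0$.  Every sequence $g$ satisfies
  \begin{equation}\label{eqn:chord}
    ag_{a'}+a'g_{-a}-(a+a')g_0
    =\sum_{i=0}^{a-1}\sum_{j=0}^{a'-1}\sum_{l=-i}^{j}\Delta g_l .
  \end{equation}
  For $g=y^F-y^0\geq0$, the innermost sum is at most $\widetilde
  H([-i,j])$.  This gives the lower bound.

  Now let $g=w-y^0$ with $w$ from Proposition \ref{prop:capacity}, after
  adding an integer so that $Y_0(5)\leq g_0<Y_0(5)+1$.  Then
  \eqref{eqn:chord} gives $ag_{a'}+a'g_{-a}\geq aa'$, that is,
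  $g_{a'}/a'\geq1-g_{-a}/a$ for all $a,a'\geq1$.  So some integer $p$
  satisfies $-g_{-a}/a\leq p\leq g_{a'}/a'$ for all $a,a'$.  The
  sequence $w_i-pi$ is a barrier above $y^0$, and the upper bound
  follows.
\end{proof}

Positivity of variances will come from the following observation.

\begin{lemma}\label{lem:rigid}
  Let $G(I)$ be a square-integrable, translation-covariant function of
  the disorder in $I$, with $|G(I\cup J)-G(I)-G(J)|\leq4$ for adjacent
  intervals.  If $\Var G([1,n])=o(n)$, then $|G(I)-\bbE G(I)|\leq16$
  almost surely, for every $I$.
\end{lemma}

\begin{proof}
  Split $[1,nk]$ into $n$ blocks of length $k$.  The conditional
  expectation of $G([1,nk])$ given the disorder in a block $I$ is within
  $8$ of $G(I)$ plus a constant.  The blocks are independent, so
  \[
    \Var G([1,nk])\geq n\min_a\bbE\bigl(|G([1,k])-a|-8\bigr)_+^2 .
  \]
  The minimum must therefore vanish.
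\end{proof}

\begin{proof}[Theorem \ref{thm:clt}]
  \emph{Mean and lower tail.}  Lemma \ref{lem:basic}(ii) with
  $\psi_i=Fi^2/2$ shows that the law of $H_F(I)+F|I|$ does not depend on
  $F$.  By \eqref{eqn:additive} and Fekete's lemma, $F_c$ exists and
  \begin{equation}\label{eqn:mean}
    0\leq\bbE H_F(I)-(F_c-F)|I|\leq2 .
  \end{equation}
  Also by \eqref{eqn:additive}, changing one $f_i$ changes
  $H_F(I)-\sum_I\beta_i$ by at most $4$.  We apply the bounded
  differences inequality to this quantity, and the bound $\bbE
  e^{-\theta(\beta_i-\bbE\beta_i)}\leq e^{\theta^2\bbE\beta_i^2/2}$ to
  the nonnegative $\beta_i$.  With Cauchy--Schwarz this gives
  \begin{equation}\label{eqn:tail}
    \bbE e^{-\theta(H_F(I)-\bbE H_F(I))}\leq e^{C\theta^2|I|}
    \qquad(\theta\geq0).
  \end{equation}

  \emph{Invariance principle.}  Fix $k$.  Let $S^F_k(n)$ be the sum of
  the centered capacities of the blocks $((j-1)k,jk]$ contained in
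  $[1,n]$.  We claim that, in $L^2(\bbP)$ and uniformly in $F$,
  \begin{equation}\label{eqn:blocks}
    \Bigl\|\max_{n\leq N}\bigl|H_F([1,n])-(F_c-F)n-S^F_k(n)\bigr|\Bigr\|_2
    \leq C\sqrt{N/k}+o(\sqrt N).
  \end{equation}
  For $l\geq1$ and a dyadic interval $I=((j-1)2^lk,j2^lk]$, let
  $\delta_I\in[-2,0]$ be its capacity minus those of its two halves.
  The interval $[1,n]$ consists of $O(\log N)$ maximal dyadic intervals
  and a remainder $J$ with $|J|<k$.  So, up to $O(\log N)$, its capacity
  is the sum of the block capacities, of all $\delta_I$ with
  $I\subset[1,n]$, and of $H_F(J)$.  Subtract expectations and use
  \eqref{eqn:mean}.  For each $l$ the $\delta_I$ are independent, and by
  Doob's inequality they contribute at most $2\sqrt{N/(2^lk)}$.  Finally
  $|H_F(J)+F|J||\leq k(2+\max_{i\leq N}\beta_i)$, whose norm is $o(\sqrt
  N)$.  This proves \eqref{eqn:blocks}.

  With $\sigma_k^2=k^{-1}\Var H_0([1,k])$, it follows that
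  $\limsup_N|\sigma_N-\sigma_k|\leq C/\sqrt k$.  So $\sigma_k$ converges
  to a finite $\sigma$.  For a block $I$, the difference
  $H_F(I)-H_{F_c}(I)$ has constant sign and mean $k(F_c-F)$, and is
  bounded by $k(2+|F-F_c|)$.  Its variance therefore tends to zero as
  $F\to F_c$.  Hence $S_k^F-S_k^{F_c}$ is uniformly $o(\sqrt N)$ in
  probability when $F=F_c-z/\sqrt N$.  Apply Donsker's theorem to
  $S_k^{F_c}$ and then let $k\to\infty$.  With \eqref{eqn:additive} and
  translation invariance, this gives the stated limit jointly for
  finitely many $z$.  Monotonicity in $z$ makes it locally uniform.

  \emph{Positivity.}  We first show that $F_c<\bbE\beta_0$.  There is
  $\delta>0$ such that, with probability at least $\delta$, the open set
  $\{\varphi_i<\beta_i\}$ contains an arc of length $3\delta$.
  Condition on the shapes, and fix $\psi$ with $\Delta\psi_i=\beta_i$.
  If $H_0([1,n])=\sum_1^n\beta_i$, a maximizer has the form
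  $\psi_i+a+a'i$ and sits at a maximum of $f_i$ for each $i\in[1,n]$.
  We may take $a,a'\in[0,1]$.  Round $(a,a')$ to a grid of $O(n)$ points
  so that no $a+a'i$ moves by more than $\delta$.  The rounded
  configuration misses the middle third of each arc.  By independence of
  the phases, the probability of all this is at most
  $Cn(1-\delta^2)^n$.  So for large $n$ we have
  $nF_c\leq\bbE H_0([1,n])<n\bbE\beta_0$.

  On the other hand, given the shapes, fix $\psi$ with
  $\Delta\psi_i=\beta_i-1/(2n)$.  With positive probability each $f_i$,
  $i\in[1,n]$, has a maximum within $1/(8n)$ of $\psi_i$.  These maxima
  form a barrier on $[1,n]$, so that $H_0([1,n])\geq\sum_1^n\beta_i-1$.
  If $\sigma=0$, Lemma \ref{lem:rigid} and \eqref{eqn:mean} then force
  $\sum_1^n\beta_i\leq nF_c+19$ almost surely, for every $n$.  This
  contradicts $F_c<\bbE\beta_0$.
\end{proof}

The passage from capacities to displacements is deterministic.

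\begin{lemma}\label{lem:limit}
  Consider environments, forces and initial states indexed by $N\geq1$.
  Suppose that for some $A,\delta>0$,
  \begin{equation}\label{eqn:coercive}
    \widetilde H(I)\geq\sqrt N\,(\delta|I|/N-A)
    \quad\text{for all }I\ni0 .
  \end{equation}
  Then $y^F$ exists and $y^F_0-y_0^0\leq1+(A+5)^2N^{3/2}/\delta$.  If in
  addition $N^{-1/2}\widetilde H((Nt,Nt'])\to\Gamma(t')-\Gamma(t)$
  locally uniformly as $N\to\infty$, with $\Gamma$ continuous, then
  $N^{-3/2}(y^F-y^0)_{\lfloor Nt\rfloor}\to\cV[\Gamma](t)$ locally
  uniformly.
\end{lemma}

\begin{proof}
  The intervals in the double sum defining $Y_0(r)$ have average length
  $(a+a')/2$.  For $r\leq5$, terms with $a+a'>2(A+5)N/\delta$ are
  therefore negative.  As $aa'/(a+a')\leq(a+a')/4$, Proposition
  \ref{prop:formula} gives the first claim.

  Under the second hypothesis, subadditivity extends
  \eqref{eqn:coercive}, with a larger $A$, to all intervals meeting
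  $[-RN,RN]$, for any fixed $R$.  So for $|k|\leq RN$ only $a+a'=O(N)$
  matters in $Y_k(r)$, and only bounded $a+a'$ matters in \eqref{eqn:V}.
  In this range, changing $r$ from $0$ to $5$ costs $O(N)$, and the
  double sums are Riemann sums for \eqref{eqn:V}.
\end{proof}

We also record some properties of $v_x$, valid for any bounded periodic
function $b$.  The function $v_x$ is periodic and vanishes somewhere, so
the supremum in \eqref{eqn:V} may be restricted to $a+a'\leq1$.  The
parameter $x$ enters it through the term $-xaa'/2$.  Hence $v_x(t)$ is
convex, nonincreasing and Lipschitz in $x$, and is Lipschitz in $b$ for
the uniform norm.  Furthermore
\begin{equation}\label{eqn:vbound}
  v_x\leq\frac{(\osc b)^2}{8x},\qquad v_0=G-\min G,\quad
  \text{where }G'=b-\int_0^1b .
\end{equation}

\begin{proof}[Theorem \ref{thm:ring}]
  Replacing $y^0$ by $0$ changes $y^F-y^0$ by $O(1+\osc y^0)$, so we
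  take $y^0=0$.  Regard the ring as $\Z$ with periodic disorder.  The
  least barrier above $0$ is then periodic whenever it exists.  If
  $H_F([1,L])<0$, there is no periodic barrier.  If $H_F([1,L])>2$,
  capacities grow linearly by \eqref{eqn:additive}, and there is one by
  Proposition \ref{prop:formula}.

  By Skorokhod's representation, assume that the convergence in Theorem
  \ref{thm:clt}, with $N=L$, holds almost surely for $t,t'\in[0,1]$.
  Write $B(t)=tZ+b(t)$ there.  By \eqref{eqn:additive}, the rescaled
  periodic capacities at force $F_c-z/\sqrt L$ converge to the
  increments of $(z+\sigma Z)t+\sigma b(t)$.  The criterion above now
  gives (i).

  At $F=\Fth-\sigma x/\sqrt L$ the limit is $\Gamma(t)=\sigma(xt+b(t))$.
  For $x>0$, cutting an interval into periods verifies
  \eqref{eqn:coercive}, and Lemma \ref{lem:limit} gives (iii) at this
  $x$.  At $F=\Fth$, any periodic barrier satisfies
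  \[
    -H_F((n,L])\leq\sum_{i=1}^n\Delta y_i\leq H_F([1,n]).
  \]
  For $n=\lfloor Lt\rfloor$, both bounds are $\sqrt L(\sigma
  b(t)+o(1))$.  Since the strains sum to zero, (ii) follows.  Minimality
  gives $0\leq\min y^F<1$, so (ii) and \eqref{eqn:vbound} give (iii) at
  $x=0$.  The convergence is uniform in $x$, because both sides are
  monotone in $x$ and the limit is continuous and vanishes at infinity.

  For (iv) it is enough that $L^{-3/2}\osc y^+$ be uniformly integrable,
  since $0\leq P\leq1+\osc y^+$.  Put $F_k=F_c-k/\sqrt L$.  By the
  criterion above and \eqref{eqn:tail}, $\bbP(\Fth<F_k)\leq
  Ce^{-k^2/C}$.  On the event $\Fth\geq F_k$ we have $\osc y^+\leq
  L\max_IH_{F_k}(I)$, the maximum running over arcs of the ring.  By
  \eqref{eqn:additive}, \eqref{eqn:blocks} and Doob's inequality, this
  maximum has $L^2$ norm at most $C(1+k)\sqrt L$.  Summing over $k$ with
  H\"older's inequality bounds the moment of order $3/2$ of
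  $L^{-3/2}\osc y^+$.

  In (v), the $f_i$ have continuous periodic primitives, so the
  zero-force energy has a minimizer on the ring.  Raising $y_i$ by $t>0$
  shows that $\Delta y_i\leq t+t^{-1}\int_{y_i}^{y_i+t}f_i$.  Letting
  $t\downarrow0$, we see that the minimizer is a barrier.  Thus
  $\Fth\geq0$ almost surely.  As $\sigma>0$, this is compatible with (i)
  only if $F_c>0$.
\end{proof}

\begin{proof}[Proposition \ref{prop:Phi}]
  If $v_x(t)>0$, the supremum in \eqref{eqn:V} is attained when
  $(t-a,t+a')$ is the component of $\{v_x>0\}$ containing $t$.  So
  $-\partial_xv_x(t)=aa'/2$ wherever this derivative exists.  It is zero
  if $v_x(t)=0$.  Writing $l_j(x)$ for the lengths of the components on
  the circle and integrating, we obtain
  \begin{equation}\label{eqn:cubes}
    \int_0^1v_x(t)\,dt=\frac1{12}\int_x^\infty\sum_jl_j(r)^3\,dr .
  \end{equation}
  This too holds for any bounded periodic $b$.  We apply it to
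  $b_n(t)=\sqrt n\,t-n^{-1/2}\#\{j\leq n:t_j\leq t\}$, where the $t_j$
  are \iid uniform on the circle.  By Donsker's theorem for empirical
  processes, the left side converges in distribution, as a process in
  $x$, to its Brownian counterpart.

  Let $x>0$ and $\rho=n+x\sqrt n$.  The function $v=\sqrt n\,v_x$ built
  from $b_n$ is the unique periodic solution of
  \[
    v\geq0,\qquad v''\leq\rho-\sum_j\delta_{t_j},\qquad
    \text{with equality on }\{v>0\}.
  \]
  Each $t_j$ lies in a component of $\{v>0\}$, and $v'$ vanishes at the
  ends of each component.  So a component containing $k$ points has
  length $k/\rho$ and is centered at their barycenter.  Call it a
  \emph{rod}.  By uniqueness, a partition of the points into $p$ blocks
  is the partition into rods exactly when each block on its own would
  produce a single rod, and these $p$ rods are disjoint.

  Describe each block by its barycenter and the offsets of its points.
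  This change of variables has constant Jacobian.  The first condition
  involves only the offsets.  So does the history of the partition at
  larger $\rho$, when each block produces smaller rods inside its
  present one.  Hence, given that history, the $p$ centers are
  independent and uniform, conditioned on disjointness.  The latter
  event has probability $(1-n/\rho)^{p-1}$.

  As $\rho$ decreases, the rods grow and merge on contact.  For two rods
  with $k$ and $k'$ points, the gap on each side closes at speed
  $(k+k')/(2\rho^2)$, and has conditional density $(1-n/\rho)^{-1}$ at
  zero.  They therefore merge at rate $(k+k')/(\rho(\rho-n))$.  In the
  time variable
  \[
    \log\frac\rho{\rho-n}=\tfrac12\log n-\log x+o(1)
  \]
  this rate is $(k+k')/n$, so the masses $k/n$ form an additive
  coalescent.  Since $\rho/n\to1$, the first claim follows from
  \eqref{eqn:cubes} and \cite{AP}.  Large values of $r$ are controlled
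  by \eqref{eqn:vbound}, and small ones by $\sum l_j^3\leq1$.

  For the mean, let $x>0$ and
  $\mu(x)=\bbE[x/(x^2+Z^2)]=\int_0^\infty e^{-xr-r^2/2}\,dr$.  The law of
  the size-biased pick and a Gaussian integration by parts give
  \begin{align*}
    \Phi(x)&=\frac1{12}\bbE\int_x^\infty\frac{Z^4\,dr}{(Z^2+r^2)^2}
    =\frac1{24}\bbE\Bigl[Z\arctan\frac Zx-\frac{xZ^2}{x^2+Z^2}\Bigr]\\
    &=\frac{(1+x^2)\mu(x)-x}{24}.
  \end{align*}
  Since $\mu'=x\mu-1$, this equals $\mu''(x)/24$, which is
  \eqref{eqn:Phi}.  The case $x=0$ follows by continuity.
\end{proof}

\begin{proof}[Theorem \ref{thm:line}]
  Let $\epsilon$ be small and $N=\sigma^2/\epsilon^2$.  Then
  \eqref{eqn:coercive} holds with $\delta=\sigma/2$ and
  \[
    A=1+\frac\epsilon\sigma\sup_{I\ni0}
    \bigl(\epsilon|I|/2-H_F(I)\bigr)_+ .
  \]
  We claim that $A$ has exponential tails, uniformly in $\epsilon$.  Cut
  each half-line into blocks of length $k=\lceil8/\epsilon\rceil$.  For
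  a block $J$, the variable $D=H_F(J)-2-\epsilon k/2$ has mean at least
  $\epsilon k/4$.  By \eqref{eqn:tail}, $\bbE e^{-\epsilon D/C}\leq1$
  for a suitable $C$.  So the partial sums of these independent
  variables ever fall below $-t/\epsilon$ with probability at most
  $e^{-t/C}$.  An incomplete block costs only $O(k)$, because
  $\beta_i\geq0$.  The claim now follows from \eqref{eqn:additive}.

  Lemma \ref{lem:limit} and Theorem \ref{thm:clt} give the existence of
  $y^F$, the convergence of the profile, and the uniform integrability
  of $\epsilon^3y_0^F$.  Existence and integrability for larger
  $\epsilon$ follow by monotonicity.  By the ergodic theorem $P(F)=\bbE
  y_0^F$, so $\sigma^{-4}\epsilon^3P(F)\to\bbE\,\cV[t+B(t)](0)$.

  To evaluate this constant, note that
  $x^3v_x(0)=\cV[t+xb(t/x^2)](0)$, and that $xb(t/x^2)\to B(t)$ in
  distribution, locally uniformly, as $x\to\infty$.  The representation
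  $b(t)\stackrel d=(1-t)B(t/(1-t))$ on $[0,1)$ shows that
  $\sup_t(|xb(t/x^2)|-|t|/2)$ has exponential tails, uniformly in $x$.
  As in Lemma \ref{lem:limit}, this localizes the supremum in
  \eqref{eqn:V} and gives uniform integrability.  Since $b$ has
  stationary increments, $\bbE v_x(0)=\Phi(x)$.  The constant is
  therefore $\lim x^3\Phi(x)=1/12$.

  The existence of $y^{F_c}$ is a shift-invariant event.  If it had
  probability one, then $\epsilon^3y_0^F\leq\epsilon^3y_0^{F_c}\to0$,
  contradicting the limit just found.
\end{proof}

\begin{proof}[Theorem \ref{thm:tt}]
  Let $\check H$ be the capacity for the phases $-\alpha$.  The block
  argument in the proof of Theorem \ref{thm:clt} applies to the pair
  $(H,\check H)$, and gives a joint Brownian limit.  Put
  \[
    G=H_{F_c}+\check H_{F_c},\qquad
    \tilde\sigma^2=\lim n^{-1}\Var G([1,n]).
  \]
  By Theorem \ref{thm:ring}(ii), the rescaled sums of $-\Delta y^-$
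  converge to the increments of the bridge $\sigma\check b$ belonging to
  $\check H$.  So in the proof of Theorem \ref{thm:ring}, the limit of
  $\widetilde H$ contains $\sigma(b+\check b)$ in place of $\sigma b$.
  This is $\tilde\sigma$ times a standard bridge, and the rest of that
  proof is unchanged.  It remains to show that $\tilde\sigma>0$.  By
  Lemma \ref{lem:rigid} and \eqref{eqn:mean}, it suffices to find $I$
  such that $G(I)>20$ with positive probability.

  On $\Z$ we have $\cL m_i=\sum_{k\geq1}c_k(m_{i+k}+m_{i-k}-2m_i)$, with
  $c_k>0$ decreasing geometrically.  Put $\Lambda=\sum_{k\geq1}c_k$ and
  $\bar h=\lambda/2-F_c$.  On the ring $0\leq h^*\leq\lambda$, so $\bbE
  h^*\to\bar h$.  In Theorem \ref{thm:threshold}(iv), the ratio
  $\ell_e/(1+\ell_e)$ is $\frac12$ for $e\in T$ and at least $\frac23$
  otherwise.  At least $L$ of the $2L$ edges of length $1$ or $2$ lie
  outside $T$.  Hence $\bar h\geq\Lambda/2+c_2/6$, and we can fix $J$
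  with
  \begin{equation}\label{eqn:gap}
    \Lambda+\sum_{k>J}c_k(k^2+2)<2\bar h .
  \end{equation}

  Fix a rational $\kappa>0$ with $4J(2J+1)\kappa<1$.  We build a convex,
  piecewise linear function $\psi$, starting with an irrational slope
  and raising it by $\kappa$ at each of a sequence of integers
  $0<p_1<p_2<\cdots$ more than $2J$ apart.  We choose each corner $p$ so
  that the line arriving at $p$ takes values farther than $2J\kappa$
  from $\Z$ at $p,\dots,p+2J$.  Equidistribution makes this possible.

  Let $m_i=\lceil\psi(i)\rceil$.  On every window $[i-J,i+J]$, $m$
  agrees with the ceiling of a line, so $m_{i+k}+m_{i-k}-2m_i\leq1$ for
  $k\leq J$.  For larger $k$ this difference is at most $k^2+2$.  By
  \eqref{eqn:gap}, $\sup\cL m<2\bar h$.  The slope of $m$ tends to
  infinity, so some interval $I$ has $\sum_I\Delta Km>20$.

  With positive probability $\alpha=m/2+\zeta$ modulo $1$ on $I$, where
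  $\zeta$ is supported in $I$ and so small that $u^\pm=m/2\pm\zeta$
  satisfy $\cL u^\pm\leq\bar h$.  On $I$ we have $u^\pm\equiv\pm\alpha$
  modulo $1$.  By the computation in Lemma \ref{lem:basic}(iii),
  $Ku^\pm+F_c/\lambda$ are barriers on $I$ for the phases $\pm\alpha$.
  Therefore $G(I)\geq\sum_I\Delta Km>20$.
\end{proof}

\begin{proof}[Theorem \ref{thm:2d}]
  Write $F_L=\bbE\Fth$ for the torus of side $L$.  We use Corollary
  \ref{cor:variance} throughout.

  \emph{Step 1: the threshold state.}  We claim that there is a barrier
  $y^+$ at $\Fth$ with
  \begin{equation}\label{eqn:osc}
    \|\osc y^+\|_2\leq CL\log L .
  \end{equation}
  As $K$ is an averaging operator, it suffices to treat $u=m^++\alpha$.
  Up to a constant, $u=g*s$, where $g$ is the mean-zero Green function
  of $-\cL$.  Its Fourier coefficients are at most $C|k|^{-2}$ at
  nonzero frequencies $k\in(-\pi,\pi]^2$, and so $g(0)\leq C\log L$.

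  Represent $s$ by Lemma \ref{lem:burning}(ii), and put $\hat
  s_i=\frac12\sum_{e\ni i}c_e\chi_e$.  By Cauchy--Schwarz, every
  function $\phi$ satisfies
  \begin{equation}\label{eqn:heads}
    \Bigl|\sum_i\phi_i(s_i-\hat s_i)\Bigr|\leq
    \Bigl(\sum_ec_e\Bigr)^{1/2}
    \Bigl(\sum_{e=ij}c_e(\phi_i-\phi_j)^2\Bigr)^{1/2}.
  \end{equation}
  For a translate of $g$ the last sum is $g(0)$, so $|g*(s-\hat s)|\leq
  CL\sqrt{\log L}$.  The law of $\hat s$ is translation invariant.  For
  $k\neq0$, the sum $\sum_j\hat s_je^{-\mathrm{i}k\cdot j}$ therefore has
  mean zero, and by Lemma \ref{lem:burning}(iii) its $L^2$ norm is at
  most $CL$.  Fourier inversion bounds the $L^2$ norm of $\max|g*\hat
  s|$ by $CL^{-1}\sum_{k\neq0}|k|^{-2}\leq CL\log L$.  This proves
  \eqref{eqn:osc}.

  \emph{Step 2: local barriers.}  Fix $\epsilon>0$.  A \emph{cup} of
  radius $R$ at $p$ is a barrier $w$ on the box $|i-p|_\infty\leq R$
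  which satisfies
  \[
    0\leq w_i-\epsilon|i-p|_2^2/4\leq\epsilon R^2/100
    \qquad\text{for }|i-p|_\infty\leq R+1 .
  \]
  Its \emph{rim} is the set $|i-p|_\infty=R+1$, where $w\geq\epsilon
  R^2/4$.  Its \emph{core} is the set $|i-p|_\infty\leq R/10$, where
  $w\leq\epsilon R^2/60$.

  Suppose that the cores of a finite family of cups cover the torus, and
  that every rim site of a cup lies in the core of a cup of at most
  twice the radius.  Then the pointwise minimum is never attained on a
  rim, so it is a nonnegative barrier.  Gluing local supersolutions in
  this way is standard in pinning problems; compare \cite{DDS}.

  The existence of a cup depends only on the phases in its box.  Take a
  torus of side $l$ with $2R+3\leq l\leq10R$, restrict its threshold
  barrier to the box, and apply Lemma \ref{lem:basic}(ii) with
  $\psi_i=\epsilon|i-p|_2^2/4$.  Chebyshev's inequality and
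  \eqref{eqn:osc} give
  \begin{equation}\label{eqn:cup}
    \bbP(\text{no cup of radius $R$ at $p$ at force }F_l-2\epsilon)
    \leq\frac{C\log^2l}{(\epsilon R)^2}.
  \end{equation}

  Now let $l\leq l'\leq2l$ with $l$ large, $R=\lfloor l/4\rfloor$, and
  $\epsilon=C\log l/l$ with a large constant.  Cover the torus of side
  $l$ by a bounded number of cores, and apply \eqref{eqn:cup} with $l'$.
  With probability at least $\frac12$ this torus has a barrier at force
  $F_{l'}-2\epsilon$.  So $F_l\geq F_{l'}-C\log l/l$, and the same holds
  with $l$ and $l'$ exchanged.  Summing over dyadic scales,
  \begin{equation}\label{eqn:cauchy}
    |F_l-F_L|\leq C\log l/l\qquad(l\leq L).
  \end{equation}

  \emph{Step 3: the upper bound.}  Let $\epsilon=X/4$ and $R_0=\lceil
  C\log L/\epsilon\rceil$, with a large constant.  If $R_0>L/4$, the
  bound follows from $P\leq1+\osc y^+$.  Otherwise put $R_k=2^kR_0$ for
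  $0\leq k\leq k_*$, where $L/8<R_{k_*}\leq L/4$.  For each level $k$,
  fix centers whose cores of radius $R_k/10$ cover the torus, with a
  bounded number in any box of side $R_k$.

  Call a center of level $k$ \emph{good} if it carries a cup of radius
  $R_k$ at force $F_L-3\epsilon$.  By \eqref{eqn:cup} and
  \eqref{eqn:cauchy} with $l=4R_k$, this fails with probability at most
  $C4^{-k}$.  Call a center $p$ of level $k$ \emph{admissible} if, for
  every $k'\geq k$, all centers of level $k'$ within
  $\ell^\infty$-distance $4(R_{k'}-R_k)$ of $p$ are good.  This also
  fails with probability at most $C4^{-k}$.  If $p$ is admissible, then
  by the triangle inequality so is every center of level $k+1$ whose
  core meets the rim at $p$.

  Let $E$ be the event that all centers of level $k_*$ are good and
  $\Fth\leq F_L+\epsilon$.  On $E$, the minimum of the admissible cups
  is a nonnegative barrier at force $F=\Fth-X$.  Its value at $i$ is at
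  most $\epsilon R_k^2$, where $k$ is the first level with an admissible
  core containing $i$.  Thus
  \[
    \bbE[y^F_i;E]\leq C\sum_{k=0}^{k_*}\epsilon R_k^2\,4^{-k}
    \leq C\epsilon^{-1}\log^3L .
  \]
  Also $\bbP(E^c)\leq C\log^2L/(\epsilon L)^2$.  By \eqref{eqn:osc} and
  Cauchy--Schwarz, $E^c$ contributes at most $C\epsilon^{-1}\log^2L$.

  \emph{Step 4: the lower bound.}  Let $Q$ be a square of large side
  $R\leq L/2$, and put $h=\bbE h^*+2/R$.  Let $v$ be the least function
  which vanishes off $Q$, lies in $\alpha+\Z$ on $Q$, and satisfies $\cL
  v\leq h$ on $Q$.  Contract the complement of $Q$ to a single vertex
  $q$.  By minimality, $s=h-\cL v$ on $Q$ defines a point of $\cP_q$ for
  the contracted graph.  By \eqref{eqn:comparison} it is the only such
  point in its class modulo $\cL\Z^Q$.  So it is uniform on $\cP_q$, and
  we represent it by Lemma \ref{lem:burning}.

  Let $\phi$ vanish off $Q$ and solve $-\cL\phi=1$ on $Q$, so that
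  $\sum_Qv_i=\sum_Q\phi_i(s_i-h)$.  The function $\phi$ is the mean exit
  time of a symmetric random walk whose jumps have bounded variance.
  Hence $\phi\leq CR^2$, and $\phi\geq R^2/C$ on the middle half of $Q$.
  Also $c(q)\leq CR$.  Let $\phi_e$ be the average of $\phi$ over the
  ends of $e$, and let $\bar\chi_e$ be the mean of $\chi_e$ on the
  uncontracted torus.  By symmetry $\bbE h^*=\frac12\sum_{e\ni
  i}c_e\bar\chi_e$ for each $i$.  With \eqref{eqn:heads} we obtain
  \[
    \sum_Qv_i\geq S-CR^3,\qquad
    S=\sum_e\phi_ec_e(\chi_e-\bar\chi_e).
  \]

  Contraction cannot increase $\bbP(\omega\subset T)$, so
  \eqref{eqn:active} gives
  \[
    \bbE\chi_e\geq\bar\chi_e-
    \bbP(A_e=1\text{ and the cycle of $e$ passes through }q).
  \]
  Multiply the last probability by $c_e$ and sum over $e$.  The result
  is $\tau^{-1}$ times the total weight of the connected spanning
  subgraphs with a single cycle, passing through $q$.  Each of these is
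  a spanning tree plus an edge at $q$, so the sum is at most $c(q)$.
  Hence $\bbE S\geq-CR^3$.  Lemma \ref{lem:burning}(iii) gives $\Var
  S\leq CR^6$.

  Given $T$ and the ranking, $S$ is a sum of independent terms of size
  $O(R^2)$, with variance $\frac1{12}\sum_{e\in T}\phi_e^2c_e^2$.  This
  variance is at most $CR^6$ and has mean at least $R^6/C$.  So,
  enlarging $C$, with probability at least $1/C$ the conditional
  variance exceeds $R^6/C$ and the conditional mean exceeds $-CR^3$.
  The Berry--Esseen theorem now gives a constant $p>0$ such that
  $\bbP(\sum_Qv_i\geq R^3)\geq p$ for all large $R$.

  Finally take $R=\lfloor\min(X^{-1},\delta L)\rfloor$, with $\delta$ so
  small that $\bbP(h^*>\bbE h^*+1/R)\leq p/2$.  Outside this event, the
  barrier $y^F$ at $F=\Fth-X$ is within $\frac12$ of some
  $u\in\alpha+\Z^V$ with $\cL u\leq h$.  Since $u+1\geq0$, the function
  $(u+1)\one_Q$ competes in the definition of $v$, and so $v\leq
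  y^F+\frac32$ on $Q$.  By translation invariance, $\bbE P\geq
  pR/2-\frac32$.
\end{proof}

\section{Conclusions and remaining questions}\label{sec:conclusion}

In one dimension the pinned side of the transition is universal in a
strong sense.  The potential determines $F_c$ and $\sigma$, and these
two numbers determine the limiting law of the whole evolution from a
flat state.  The different exponents found in \cite{KM} for the
threshold-to-threshold evolution come from a cancellation in the toy
model, where $2\bar h=\Lambda$.  Any finite pinning strength destroys
it.  We have proved $\tilde\sigma>0$ only for the parabolic potential.

Some assumption on the phases is necessary.  If they are uniform on
$[0,\frac18]$ in the one-dimensional toy model, then
$|\Delta\alpha_i|\leq\frac14$, while every nonconstant $m$ has $\Delta
m_i\geq1$ somewhere.  The flat state is then already the threshold state
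and nothing moves.  We do not know whether a positive density on the
whole circle is enough for \eqref{eqn:NM}.

In higher dimensions our results fall short of \eqref{eqn:NM}.  Theorem
\ref{thm:2d} loses a power of $\log L$, so it does not determine the
exponent on the infinite lattice, and it does not cover smooth
potentials.  For $d=3$ we have only the description of the threshold
state and Corollary \ref{cor:variance}.  One obstacle is
\eqref{eqn:heads}, which ignores cancellation among the orientations of
the edges; this is affordable for $d=2$ but not for $d=3$.  Finally, our
methods are static, and say nothing about the velocity above threshold.

\end{document}
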